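\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A sharp threshold for characters of large degree]
{A sharp threshold for finite groups\\ with a character of large degree}
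\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be the degree of a complex irreducible character of a finite
group $G$. We prove that if $d^2\geq(\exp(-1)+\eps)|G|$, then every
composition factor of $G$ is cyclic, of Lie type, or of order bounded
in terms of $\eps>0$. The constant is best possible: every finite
group is a quotient of a group with $d^2>\exp(-1)|G|$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$ has a complex irreducible character of
degree $d$, and write $|G|=d(d+e)$. The ratio $d^2/|G|=d/(d+e)$ is the
share of the group algebra occupied by this character. What can be
said about $G$ when this share is large?

Y.~Berkovich \cite{Ber} determined the groups with $e=1$, and
N.~Snyder \cite{Sny} discovered that $|G|$ is bounded in terms of $e$
when $e>1$. After work of I.\,M.~Isaacs \cite{Isa2}, C.~Durfee and
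S.~Jensen \cite{DJ}, and M.\,L.~Lewis \cite{Lew}, the optimal bound
$|G|\leq e^4-e^3$ was obtained by N.\,N.~Hung, Lewis, and
A.\,A.~Schaeffer Fry \cite{HLS}. They also showed that the extremal
groups are among those studied by S.\,M.~Gagola \cite{Gag}, and asked
whether they are solvable. Jensen and Lewis \cite{JL} have since shown
that they need not be.

These results describe $G$ when $e$ is small or $d$ is about $e^2$. In
this paper we assume only that $d$ is comparable with $e$. It turns
out that there is an exact point at which a large character begins to
restrict the composition factors. Since the letter $e$ is taken, we
write
\[\gamma:=\exp(-1)=0.3678\ldots\]

\begin{theorem}\label{main}
For every $\eps>0$ there is an integer $n_0$ with the following
property. If a finite group $G$ has an irreducible character $\chi$
with $\chi(1)^2\geq(\gamma+\eps)|G|$, then no alternating group
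$\Al_n$ with $n\geq n_0$ is a composition factor of $G$. Consequently,
every composition factor of $G$ is cyclic, of Lie type, or of order
bounded in terms of $\eps$.
\end{theorem}

Groups of Lie type cannot be excluded, even if $\chi(1)^2/|G|$ is
arbitrarily close to $1$; see Section~\ref{sec:examples}. With
$\eps=0$, on the other hand, nothing at all can be excluded. Let
$b(G)$ denote the largest degree of an irreducible character of $G$.

\begin{theorem}\label{universal}
For every finite group $H$ there is a semidirect product $G=K\rtimes
H$, with $K$ finite and solvable, such that $b(G)^2>\gamma|G|$.
\end{theorem}

\begin{corollary}
Let $c_n$ be the supremum of $b(G)^2/|G|$ over the finite groups $G$
having $\Al_n$ as a composition factor. Then
$\lim_{n\to\infty}c_n=\gamma$.
\end{corollary}

In Snyder's notation, only finitely many alternating groups are
composition factors of groups with $e\leq1.71d$, while every finite
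group is a quotient of a group with $e\leq1.72d$.

We prove Theorem~\ref{main} in a relative form. Let $N\trianglelefteq
G$, let $\theta\in\Irr(N)$ be $G$-invariant, and let $\chi\in\Irr(G)$
lie over $\theta$. The theorem of R.\,B.~Howlett and Isaacs \cite{HI}
on groups of central type says that $G/N$ is solvable if
$(\chi(1)/\theta(1))^2=|G:N|$. The next result is an approximate
counterpart, and Theorem~\ref{main} is its case $N=1$.

\begin{theorem}\label{relative}
For every $\eps>0$ there is an integer $n_0$ such that, in the
situation above, if $(\chi(1)/\theta(1))^2\geq(\gamma+\eps)|G:N|$ then
no $\Al_n$ with $n\geq n_0$ is a composition factor of $G/N$.
\end{theorem}

The key is a theorem on linear groups. The \emph{density} of a subset
$O$ of a finite set $X$ is $|O|/|X|$. Linear groups that are
transitive on nonzero vectors were classified by C.~Hering \cite{Her}.
Those with an orbit of density bounded below form a much larger class,
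a finite analogue of the prehomogeneous vector spaces of M.~Sato and
T.~Kimura \cite{SK}.

\begin{theorem}\label{affine}
For every $\eps>0$ there is an integer $n_0$ with the following
property. Let a finite group $G$ act by affine transformations on a
finite vector space, and suppose that the orbit of $\xi$ has density
at least $\gamma+\eps$. If $\Al_n$ with $n\geq n_0$ is a composition
factor of $G$, then it is a composition factor of the stabilizer
$G_\xi$.
\end{theorem}

The proof occupies Sections~\ref{sec:product}--\ref{sec:count}. It
uses the classification of finite simple groups and gives no explicit
value of $n_0$. A minimal counterexample is irreducible, but may have
arbitrarily many blocks of imprimitivity. We show that the group
permuting the blocks is small, so that the size of the orbit must come
from large quasisimple subnormal subgroups. A classical subgroup that
is too large is removed by the castling transformation of \cite{SK} or
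by passing to Gram matrices, and a count disposes of what remains.
Theorem~\ref{relative} follows by Clifford theory in
Section~\ref{sec:characters}, and Theorem~\ref{universal} is proved in
Section~\ref{sec:examples}. In both directions $\gamma$ enters as the
limiting probability that exactly one of many independent rare events
happens, as it does in the edge-statistics problem of \cite{AHKT}.

\section{Orbits in product actions}\label{sec:product}

All groups and spaces are finite, and vector spaces are taken over the
prime field $\FF_p$ unless another field is named. A simple group $S$
\emph{occurs} in $G$ if it is a composition factor of $G$. If $S$
occurs in a subnormal subgroup of $G$ then it occurs in $G$, and if it
occurs in a subdirect product then it occurs in one of the factors. An
orbit of $G$ \emph{loses} $S$ if $S$ occurs in $G$ but not in the
point stabilizer. We write $X/A$ for the set of orbits of $A$ on $X$.
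An action that normalizes a transitive elementary abelian permutation
group is affine.

We use freely that $\Out(T)$ is solvable for $T$ non-abelian simple,
and that both $\Out(T)$ and the Schur multiplier have order
$O(\log|T|)$. We also use Scott's lemma \cite{Sco}: a subdirect
product of non-abelian simple groups is a direct product of full
diagonal subgroups of disjoint sets of factors.

\begin{lemma}\label{tower}
Let $G$ act on $X$ and normalize a solvable group $A$ of permutations
of $X$. Suppose that the $G$-orbit of $x$ has density $\delta$, and
that $S$ occurs in the stabilizer in $G$ of the set $xA$ but not in
$G_x$. Then some affine action on at most $|xA|$ points has an orbit
of density at least $\delta$ that loses $S$.
\end{lemma}

\begin{proof}
Take a characteristic series $1=A_0\leq\dots\leq A_r=A$ with
elementary abelian factors, and let $H_j$ be the stabilizer of $xA_j$
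in $G$. For some $j$, the group $S$ occurs in $H_j$ but not in
$H_{j-1}$. The action of $H_j$ on the $A_{j-1}$-orbits in $xA_j$ is
affine, and the orbit of $xA_{j-1}$ has density
\[
\frac{|G:H_{j-1}|\,|xA_{j-1}|}{|G:H_j|\,|xA_j|}\geq\frac{|xG|}{|X|}.
\qedhere
\]
\end{proof}

The next lemma is the source of the constant $\gamma$, since
$(1-1/l)^{l-1}\to\gamma$ as $l\to\infty$.

\begin{lemma}\label{colour}
Let $P$ act on a probability space $X$ preserving the measure, and let
$O\subseteq X^l$ be an orbit of measure $\delta$ of a subgroup of
$P\wr\Sy_l$. Every coordinate of a point of $O$ lies in a $P$-orbit of
measure at least $\delta/l$. If $\delta>(1-1/l)^{l-1}$, then
$O\subseteq\Delta^l$ for a single $P$-orbit $\Delta$, whose measure is
at least $\delta^{1/l}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a $P$-orbit of measure $y$. The number $j$ of
coordinates lying in $\Delta$ is constant on $O$. If $j\geq1$ then
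$\delta\leq ly$. If $0<j<l$ then
\[\delta\leq\binom lj y^j(1-y)^{l-j}\leq
g(j):=\binom lj\frac{j^j(l-j)^{l-j}}{l^l}.\]
We have $g(j)=g(l-j)$, and $g(j+1)/g(j)=(1+1/j)^j/(1+1/i)^i\leq1$ when
$j\leq i:=l-j-1$. Hence $g(j)\leq g(1)=(1-1/l)^{l-1}$.
\end{proof}

Let $\pi(m,D)$ be the largest density of an orbit of $\Sy_m$ on
$\{1,\dots,D\}^m$.

\begin{lemma}\label{balls}
Let $m\to\infty$, and let $D\geq2$ and $K\geq1$ vary so that $\log
K\leq m^{o(1)}$ and $\log K=O(D\log D)$. Then $K\pi(m,D)\to0$.
\end{lemma}

\begin{proof}
If $D\geq m$, use $\pi(m,D)\leq m!/m^m$. Let $D<m$. The multiplicities
of the $D$ symbols are distributed as independent Poisson variables of
mean $m/D$, conditioned on having sum $m$. Each such variable takes a
given value with probability at most $\frac12\sqrt{D/m}$, and the
condition has probability at least $1/(3\sqrt m)$. Thus
\[\pi(m,D)\leq3\sqrt m\,(D/4m)^{D/2}.\]
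This suffices if $D\geq m^\eta$ for a fixed $\eta>0$. If $D=m^{o(1)}$
then $K\leq m^{o(D)}$, and so $K\pi(m,D)\leq3m^{1/2-(1-o(1))D/2}\to0$.
\end{proof}

\begin{lemma}\label{alternating}
Let $L$ be a group of affine transformations of $X$ whose linear part
is irreducible. Assume that $L$ is linear or almost simple, and that
$L$ has a component $T$ with $T/\bZ(T)\cong\Al_m$ whose linear part
fixes no nonzero vector. If $m\to\infty$ and $|X|\leq(m!)^{O(1)}$,
then all orbits of $L$ have density $o(1)$.
\end{lemma}

\begin{proof}
For large $m$, the only nontrivial irreducible module of $2.\Al_m$ of
dimension $O(m\log m)$ is the fully deleted permutation module $D_m$;
see \cite{Jam} and \cite[\S5.3]{KL}. So $T=\Al_m$ and the underlying
module is $D_m\otimes M$, where $T$ acts trivially on $M$ and $|M|\leq
m^{O(1)}$. As $\GL(M)$ is too small to contain $\Al_m$, the component
$T$ is normal and $|L:T|\leq2|\GL(M)|$.

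We claim that $X$ is a $T$-equivariant affine image, with fibres of
size at most $|M|$, of the set of tuples in $M^m$ with a given sum.
This is clear if $T$ fixes a point. Otherwise $L$ is almost simple and
$M=\FF_p$. By Shapiro's lemma, $H^1(\Al_j,D_j)=0$ when $j\geq6$ and
$p\nmid j$. Hence $p\mid m$, and $\Al_{m-1}$ fixes a point. If
$x_1,\dots,x_m$ is the $T$-orbit of this point, then $(a_i)\mapsto\sum
a_ix_i$, defined for $\sum a_i=1$, is the required map.

Every $L$-orbit therefore has density at most
$2|\GL(M)|\,|M|^2\pi(m,|M|)$, and Lemma~\ref{balls} applies.
\end{proof}

\section{A minimal counterexample}\label{sec:minimal}

Until the end of Section~\ref{sec:count}, we assume that
Theorem~\ref{affine} fails with $2\eps$ in place of $\eps$. For
infinitely many $n$ we can then choose an affine action of a group $G$
on a space $V$, with an orbit $O$ that loses $S=\Al_n$ and has density
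\[\delta\geq\gamma+2\eps-\eps/\log_2|V|,\]
such that $|V|$ is as small as possible. Note that
$\delta\geq\gamma+\eps$. Fix $\xi\in O$ and put $H:=G_\xi$. Minimality
gives the following.

\begin{itemize}
\item[(M)] No affine action on a space $V'$ with $|V'|<|V|$ has an
orbit of density at least $\delta$ that loses $S$. If
$|V'|\leq|V|^{1/2}$, the same holds with $\delta-\eps/\log_2|V|$ in
place of $\delta$.
\end{itemize}

Asymptotic notation refers to $n\to\infty$, and $c$ denotes a positive
constant that may change from line to line. We pass to subsequences
without comment. In particular, each integer parameter is taken to be
constant or to tend to infinity.

A \emph{decomposition} is an identification of $V$ with a power $X^l$
of an affine space such that $G$ permutes the coordinates
transitively. We write $P$ for the group induced on a coordinate by
its stabilizer, and arrange that $G\leq P\wr\Sy_l$. By
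Lemma~\ref{colour}, every decomposition has the following property.

\begin{itemize}
\item[(D)] The coordinates $\xi_i$ of $\xi$ lie in $P$-orbits of
density at least $c$. If $l\to\infty$, then $O\subseteq\Delta^l$ for a
$P$-orbit $\Delta$ of density at least $\delta^{1/l}=1-o(1)$.
\end{itemize}

\begin{lemma}\label{solvable}
Let $V=X^l$ be a decomposition, and let $E\trianglelefteq P$ with
$E^l\leq G$. Suppose that $S$ does not occur in $E$, and that $E\neq1$
or $P$ is intransitive. Then $P/E$ is not solvable.
\end{lemma}

\begin{proof}
Otherwise $S$ does not occur in $P$, nor in $G\cap P^l$. So $l\geq n$
and $O\subseteq\Delta^l$. The image of $O$ in $(\Delta/E)^l$ has
density at least $\delta$ and stabilizer $HE^l$, and hence loses $S$.
As $|\Delta/E|<|X|$, Lemma~\ref{tower} applied to the transitive group
induced by $(P/E)^l$ contradicts (M).
\end{proof}

The cohomological step in the next proof is familiar from \cite{AG}.

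\begin{lemma}\label{linear}
We may assume that $G$ is an irreducible subgroup of $\GL(V)$.
\end{lemma}

\begin{proof}
The kernel of the action is normal in $H$, so we may factor it out.
Let $V_0$ be the module of translations. If $0<V_1<V_0$ is a
submodule, then by Lemma~\ref{tower} and (M) the image of $O$ in
$V/V_1$ loses $S$, contrary to (M). Thus $V_0$ is irreducible. It is
faithful, since otherwise $G=V_0\rtimes H$.

Let $N$ be a minimal normal subgroup of $G$. If $N$ fixes a point,
then this point is unique, $G$ fixes it, and we are done. Suppose not.
Then $H^1(N,V_0)\neq0$ and $N$ is not a $p$-group, so
$N=T_1\times\dots\times T_l$ with the $T_i$ non-abelian simple. By the
K\"unneth formula, $H^1(A\times B,U)=0$ whenever $U$ is semisimple for
$A$ and $\bC_U(A)=\bC_U(B)=0$. The irreducible $N$-submodules of $V_0$
are conjugate up to isomorphism, so only one $T_i$ acts nontrivially
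on each of them. Hence $V_0=\bigoplus[V_0,T_i]$, and we obtain a
decomposition $V=X^l$ in which $T_i$ acts only on the $i$th coordinate
and has no fixed point there.

The group $P$ is irreducible on $[V_0,T_1]$. It contains no nontrivial
translation, as such a translation would commute with $T_1$. If
$C:=\bC_P(T_1)$ were nontrivial, the K\"unneth formula would give a
fixed point for $T_1\times C$. So $P$ is almost simple, and
Lemma~\ref{solvable} forces $T_1\cong S$. But then (D) gives
$|X|=O(n!)$ and contradicts Lemma~\ref{alternating}.
\end{proof}

From now on, decompositions are linear. Fix one, $V=W^k$, with $k$ as
large as possible. Let $L$ be the group induced on $W$ and $Q$ the
group induced on the $k$ coordinates. Then $L$ is irreducible and
primitive. We have $|W|\to\infty$: for bounded $k$ this holds because
$|G|\to\infty$, and otherwise it follows from (D), since $L$ fixes
$0$.

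\begin{lemma}\label{top}
If $E\trianglelefteq L$ and $E^k\leq G$, then
\[\log|Q|=O\bigl(k\log\log(16|L:E|)\bigr).\]
In particular, $\log|Q|=o(\log|V|)$.
\end{lemma}

\begin{proof}
Put $\nu:=k^{-1}\log|Q|$, and suppose that
$\nu/\log\log(16|L:E|)\to\infty$.

\medskip

(1) We first locate large alternating groups in $Q$. Take a maximal
chain $\Sigma_0,\Sigma_1,\dots$ of $Q$-invariant partitions, starting
with the singletons. Let $Q_j$ be the kernel of $Q$ on $\Sigma_j$, and
let $t_j\geq2^{j-1}$ be the size of a part of $\Sigma_{j-1}$. As $\sum
t_j^{-1/2}<4$, there is a $j$ such that, with $t:=t_j$,
\[\log|Q_j:Q_{j-1}|\geq k\nu/(4\sqrt t).\]
A part of $\Sigma_j$ consists of $m$ parts of $\Sigma_{j-1}$, on which
its stabilizer induces a primitive group $R$. Since $Q_j/Q_{j-1}\leq
R^{k/tm}$, we have $\log|R|\geq m\nu/4$. A primitive group of degree
$m$ not containing $\Al_m$ has order less than $4^m$ \cite{PS}, so
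$m\to\infty$ and $R\geq\Al_m$. By Scott's lemma, the derived subgroup
of $Q_j/Q_{j-1}$ is a direct product of diagonal copies of $\Al_m$,
each moving the points of $s$ parts of $\Sigma_j$, say. Then
$|Q_j:Q_{j-1}|\leq(m!)^{k/stm}$, whence $\log m\geq\nu s\sqrt t/4$.
Therefore
\[st\leq(\log m)^2\quad\text{and}\quad\log|L:E|\leq m^{o(1)}.\]

Merge those parts of $\Sigma_{j-1}$ that have the same stabilizer in
this derived subgroup. We get a decomposition $V=X^l$ with $X=W^{st}$.
Its coordinates fall into rows of length $m$ that are permuted by $G$,
and $G$ induces every even permutation of the coordinates that is
supported in one row. Put $\bar P:=P/E^{st}$ and $\bar
G:=G/E^k\leq\bar P\wr\Sy_l$. Then $\log|\bar P|\leq m^{o(1)}$.

\medskip

(2) We next show that, after conjugation by an element of the base
group, $\bar G$ contains the subgroup $\Al_m$ of $\Sy_l$ supported in
the first row. By Chebyshev's estimate, some prime $r$ with $5\leq
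r\leq m/3$ does not divide $|\bar P|$. Every $r$-cycle in the row
lifts to an $r$-element of $\bar G$. This lift has order $r$ and has
trivial entries outside the cycle, so it is conjugate to the cycle
under the base group. Two lifts whose supports meet in one point can
be conjugated to cycles simultaneously. Taking their commutator, we
may assume that $(1,2,3)\in\bar G$. For $4\leq i\leq m$, conjugate
$(1,2,3)$ by the lift of an $r$-cycle that fixes $1$ and $2$ and sends
$3$ to $i$. The result is $(1,2,i)$ conjugated by a base element
supported at $i$. One further conjugation thus puts all the $(1,2,i)$
in $\bar G$.

\medskip

(3) Consider the elements of $\bar G\cap\bar P^l$ that are supported
on at most three coordinates of the first row, and let $\bar N\leq\bar
P$ be generated by their entries. Using $\Al_m$, any such entry can be
moved to position $1$. Conjugating by the stabilizer of that position
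shows that $\bar N\trianglelefteq\bar P$. We can also move two such
elements so that chosen entries are in position $1$ and their supports
are otherwise disjoint. Taking commutators gives $(\bar N')^l\leq\bar
G$. Finally, let $(g_1,\dots,g_l)\sigma\in\bar G$ stabilize the first
row. For every $3$-cycle $\rho$ in the row, $\bar G$ contains the base
element with entries $g_ig_{i\rho}^{-1}$. Hence $g_1,\dots,g_m$ are
congruent modulo $\bar N$.

Let $N$ and $E_1$ be the preimages of $\bar N$ and $\bar N'$ in $P$.
By (D) we have $O\subseteq\Delta^l$. Put $D:=|\Delta/N|$, and let
$P_1$ be the group induced by $P$ on $\Delta/N$, so that
$|P_1|\leq\min(D!,|\bar P|)$. The stabilizer of the first row acts on
$(\Delta/N)^m$ through $P_1\times\Sy_m$. It has an orbit of density at
least $c$, by (D) applied to the decomposition into rows. So $D=1$ by
Lemma~\ref{balls}, that is, $N$ is transitive on $\Delta$.

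Suppose that $S$ occurs in $E_1$. By (M), applied to $N$ acting on
$X$, it occurs in $N_{\xi_1}$ and so in $(E_1)_{\xi_1}$. This group is
subnormal in $H$, a contradiction. Thus $S$ does not occur in
$HE_1^l$. Now Lemma~\ref{tower}, applied to the abelian group
$(N/E_1)^l$ acting transitively on $(\Delta/E_1)^l$, contradicts (M).
\end{proof}

\section{Heavy components}\label{sec:heavy}

We recall the standard structure of a primitive linear group, as used
for instance in \cite{LS}. Let $F$ be a maximal subfield of
$\mathrm{End}(W)$ normalized by $L$. Put
\[q:=|F|,\quad w:=\dim_FW,\quad L_0:=\bC_L(F),\quad Z:=L\cap F^\times.\]
Every normal subgroup of $L$ inside $L_0$ acts homogeneously, with
absolutely irreducible constituents over $F$. The generalized Fitting
subgroup of $L_0$ has centralizer $Z$ in $L_0$. It is a central
product of $Z$, some extraspecial groups of orders $r^{1+2a}$, and the
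components $T_1,\dots,T_\tau$ of $L$. Accordingly, $W$ is a tensor
product over $F$ of a multiplicity space, spaces of dimensions $r^a$,
and absolutely irreducible $FT_j$-modules $U_j$. Put
\[u_j:=\dim_FU_j\geq2,\qquad\lambda_j:=\log_q|T_j|\leq u_j^2-1.\]
Each extraspecial factor contributes at most $r^{2a}|\Sp_{2a}(r)|$ to
$|L_0:Z|$. Since $\tau\leq\log_2w$ and $|L:L_0|\leq\log_2q$, it
follows that
\[\log|L:ZT_1\cdots T_\tau|=o(\log|W|).\]

The image of $G\cap(ZT_1\cdots T_\tau)^k$ modulo $Z^k$ projects onto a
normal subgroup of $L/Z$ in each coordinate. By Scott's lemma it is a
direct product of diagonal subgroups. Each of these is the image of a
component of $G$, which we call a \emph{strip}. A strip of
\emph{length} $s$ projects onto one component of $L$ in each of $s$
coordinates, and is trivial in the others. Let $s_j$ be the length of
the strip that projects onto $T_j$ in the first coordinate, with
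$s_j=\infty$ if there is none. By Lemma~\ref{top},
\begin{equation}\label{order}
\log_q|G:G\cap Z^k|\leq k\Bigl(\sum_j\lambda_j/s_j+o(w)\Bigr).
\end{equation}

All the $T_j$, except one of largest dimension, satisfy
$\lambda_j\leq2^{2-\tau}w$. So, whether or not $\tau$ is bounded, we
may assume that a fixed number $t$ of components satisfy
$\lambda_j/s_j\geq cw$ and that the others contribute $o(w)$ in total
to \eqref{order}. We call the former \emph{heavy} and number them
$T_1,\dots,T_t$, with $u_1\geq\dots\geq u_t$.

Let $T$ be a heavy component, with associated $U,u,\lambda,s$. Then
$|T|\geq|W|^c\to\infty$. Call $T$ \emph{natural} if
$U=U_0\otimes_{F_0}F$, where $F_0$ is the field of definition of $U$,
and $T$ is one of $\SL(U_0)$, $\Sp(U_0)$, $\SU(U_0)$, $\Omega(U_0)$.
In this case put $q_0:=|F_0|$ and $f:=[F:F_0]$.

\begin{lemma}\label{facts}
A heavy component $T$ is of Lie type in characteristic $p$, and the
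following hold.
\begin{enumerate}
\item[(i)] If $T$ is not natural, then $\lambda\leq3u+o(w)$.
\item[(ii)] If $T\neq\SL(U)$, then $\lambda\leq\frac23(u^2-1)+o(w)$.
\item[(iii)] If $T$ is not natural, $u\to\infty$, and
$\lambda\geq(2-o(1))u$, then $T$ is the image of $\SL_a(q)$ acting on
alternating or symmetric $a\times a$ matrices, or of $\SL_a(q^2)$
acting on Hermitian matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
Alternating groups are excluded by (D) and Lemma~\ref{alternating}.
For groups of Lie type in other characteristics, the Landazuri--Seitz
bounds \cite[\S5.3]{KL} give $\log|T|=O((\log u)^2)$, so they are not
heavy.

Part (i) is Liebeck's bound $|T/\bZ(T)|<q^{3u}$ for absolutely
irreducible quasisimple groups that are neither natural nor
alternating; see \cite[Theorem~4.1]{Lie} and its proof, and \cite{BW}
for a refinement. Part (ii) follows from the order formulas if $T$ is
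natural, from (i) if $u\geq5$, and from the lists of maximal subgroups
of $\SL_u(q)$ in \cite{BHR} if $u\leq4$.

For (iii) we use Steinberg's tensor product theorem and the fields of
definition in \cite[\S5.4]{KL}. They show that $T$ is classical, with
natural module of dimension $a\to\infty$, and that $U$ is a twist of a
restricted module of dimension $O(a^2)$ or a tensor product of two
twists of the natural module or its dual. By \cite[Theorem~5.1]{Lub},
these restricted modules are, up to duality, the natural module and
the large composition factors of its exterior square, its symmetric
square, and the adjoint module. Among the non-natural possibilities,
$\lambda\leq(1+o(1))u$ except in the three cases listed.
\end{proof}

Call $T$ \emph{isolated} if the $G$-conjugates of its strip $\hat T$
have pairwise disjoint supports. If $T$ is not isolated, then a
conjugate of $\hat T$ projects onto another component $T_i$ in the
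first coordinate. In that case $T_i$ is heavy, $s_i=s$, and
$\lambda_i=\lambda+o(w)$; if $s=1$, then $T_i$ is $L$-conjugate to
$T$.

If $T$ is isolated, we get a decomposition $V=X^l$ with $X=W^s$ and
$\hat T^l\trianglelefteq G$. Suppose also that $T$ is natural. As an
$\FF_p\hat T$-module, $X$ is a sum of twists of $U_0$ by
automorphisms, and only graph automorphisms can change this module.
Hence, unless $s\geq2$ and $T$ is $\Omega_8^+(q_0)$ or $\Sp_4(q_0)$,
we are in one of three cases, with tensor products over $F_0$:
\begin{itemize}
\item \emph{linear type}: $T=\SL(U_0)$ and $X=U_0\otimes M$;
\item \emph{form type}: $T\neq\SL(U_0)$ and $X=U_0\otimes M$;
\item \emph{dual type}: $T=\SL(U_0)$, $u\geq3$, $s\geq2$, and
$X=(U_0\otimes M_1)\oplus(U_0^*\otimes M_2)$.
\end{itemize}
In these cases we call $T$ \emph{classical}. In the dual type $\dim
M_1=\dim M_2$, because $P$ is irreducible. Let $m_0:=sfw/u$, which is
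$\dim M$ or $\dim M_1+\dim M_2$.

\begin{lemma}\label{castle}
If $T$ has linear type, then $m_0\geq2u$.
\end{lemma}

\begin{proof}
Suppose that $m_0<2u$. For $x\in U_0\otimes M$, let $[x]$ be the
smallest subspace of $M$ with $x\in U_0\otimes[x]$. Put
$r_i:=\dim[\xi_i]$, and let $G_1\leq G$ be the stabilizer of the
function $i\mapsto r_i$. By (D), $G_1$ has bounded index, so $S$
occurs in it. It acts on the product of the Grassmannians of
$r_i$-subspaces of $M$. Let $H_1$ be the stabilizer of
$y:=([\xi_i])_i$ and $\delta_1$ the density of its orbit.

The fibre over $y$ is one orbit of $\GL(U_0)^l$, and $\xi H_1$ has
density at least $\delta$ in it. The abelian group
$(\GL(U_0)/\SL(U_0))^l$ is transitive on the $\hat T^l$-orbits in this
fibre. Since $S$ does not occur in $H\hat T^l$, Lemma~\ref{tower} and
(M) show that it does not occur in $H_1$.

We now castle. Put $r_i':=\min(r_i,m_0-r_i)$. Let $M_i:=M$ if $r_i\leq
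m_0/2$, and otherwise let $M_i:=M^*$ and replace $[\xi_i]$ by its
annihilator. Let $\tilde G_1$ be the preimage of $G_1$ in
\[\bigl((\GL(U_0)\times\GL(M))\rtimes\Aut(F_0)\bigr)\wr\Sy_l;\]
the kernel of $\tilde G_1\to G_1$ is abelian. The group
$\bigl(\prod\GL_{r_i'}(F_0)\bigr)\rtimes\tilde G_1$ acts on
\[V':=\bigoplus_i\Hom(F_0^{r_i'},M_i),\qquad
|V'|\leq q_0^{lm_0^2/2}<|V|.\]
Take a tuple of injections whose images are the given subspaces. Its
stabilizer is isomorphic to the preimage of $H_1$, so its orbit loses
$S$. This orbit has density $\rho'\delta_1$, where $\rho'$ is the
density of the tuples of injections. On the other hand
$\delta\leq\rho\delta_1$, where $\rho$ is the density of the vectors
of $V$ having the same multiset of ranks as $\xi$. We contradict (M)
by showing that $\rho'\geq\rho$.

Suppose that every $r_i$ equals $\min(u,m_0)$. If $u\geq m_0$ then
$\rho'=1$, and if $u<m_0$ then $\rho'\geq\rho$ because $r_i'\leq u$.
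Now suppose that some $r_i$ is smaller. A random matrix has maximal
rank with probability greater than $1/4$. So $l$ is bounded by (D),
and $\rho\leq1-4^{-l}$. Then $S$ occurs in $P$ and is a section of
$\PGL(M)$, so $m_0\to\infty$ and $\rho'\geq1-lq_0^{-m_0/2}\to1$.
\end{proof}

\begin{lemma}\label{gram}
If $T$ is classical, then $u=O(m_0)$.
\end{lemma}

\begin{proof}
Suppose that $u/m_0\to\infty$, so that $T$ has form type or dual type.
In the form type, view $x\in X$ as a map $M^*\to U_0$, and let
$\Phi(x)$ be the pullback of the alternating, Hermitian, or quadratic
form defining $T$. Let $X'$ be the space of all forms of this kind on
$M^*$. In the dual type, let $\Phi\colon X\to X':=M_1\otimes M_2$ be
given by the pairing of $U_0$ with $U_0^*$. The normalizer of $\hat T$
acts $\FF_p$-linearly on $X'$, and $\Phi$ is equivariant. So $G$ acts
on $V':=(X')^l$, and $|V'|\leq|V|^{1/2}$.

The elements of $X$ of full rank $m_0$ have density $1-o(1)$, so every
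$\xi_i$ has full rank by (D). Elements of full rank with the same
image under $\Phi$ are $\hat T$-conjugate, by Witt's theorem in the
form type and by linear algebra in the dual type. Hence the image $O'$
of $O$ has stabilizer $H\hat T^l$ and loses $S$.

Count the elements of full rank in a fibre of $\Phi$ by choosing their
$m_0$ vectors in turn. In the symplectic and dual cases all the
conditions are linear and independent, and we get at most $|X|/|X'|$.
In the other cases each vector must also satisfy one quadratic or
Hermitian equation of rank at least $u-2m_0$. The usual Gauss sum
estimate gives a relative error of at most $q_0^{1+m_0-u/2}$ at each
step. Thus the count is at most $(1+\eta)|X|/|X'|$, with $\eta=0$ or
$\eta=q_0^{-u/3}$ respectively, and $O'$ has density at least
$\delta-l\eta$.

By (M), it suffices to prove that $l\eta\log|V|\to0$ in the orthogonal
and unitary cases. There the degenerate and the nondegenerate forms
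both have density at least $q_0^{-m_0}$ in $X'$. If $l\to\infty$, the
orbit $\Delta$ in (D) therefore has density at most
$(1+\eta)(1-q_0^{-m_0})\leq1-\frac12q_0^{-m_0}$. So $l=O(q_0^{m_0})$
in any case, and
\[l\eta\log|V|=O\bigl(q_0^{2m_0-u/3}u^2\log q_0\bigr)\to0.\qedhere\]
\end{proof}

Assume now that $t\geq1$, and take $T=T_1$, so that $u=u_1$ and
$s=s_1$. Put
\[m:=w/u,\qquad\beta:=1+\sum_{j=2}^t\lambda_j/s_j.\]
If $T$ is isolated, define $h$ so that the largest orbit of $\hat T$
on $X$ has size $q^{s(w-h)}$. Otherwise put $h:=w-\lambda_1/s$. Since
$|O|\geq\gamma q^{kw}$, inequality \eqref{order} gives
\begin{equation}\label{hbeta}
w-\lambda_1/s-o(w)\leq h\leq\beta+o(w).
\end{equation}

\begin{lemma}\label{defect}
\textup{(i)} Let $T$ be classical, and let $1\leq a\leq u$ be an
integer. Then $h\geq am-a^2/(sf)$, and in the form type $h\geq
am-a(a+1)/(2sf)$. If $sm\geq2$, then $h\geq cw$.

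\textup{(ii)} Suppose that $sm\geq4$, and exclude the case where
$t=2$, $w=u_1u_2$, and $s_1=s_2=1$. Then $\beta\geq cw$, and
\begin{equation}\label{key}
am-a^2/s\leq(1+o(1))\beta
\end{equation}
holds for all integers $2\leq a\leq u$ if $T$ is isolated, and for
$a=u_2$ if it is not.
\end{lemma}

\begin{proof}
(i) We have $|X|=q_0^{um_0}$. In the linear type, an orbit has size at
most $q_0^{u^2}$, and $u\leq m_0/2$. In the other types, the group
preserves the linear relations and the pairings among the $m_0$
vectors. Choosing the images of a maximal independent subset in turn,
we see that an orbit has size at most
\begin{align*}
q_0^{ur-r(r-1)/2},&\quad r=\min(u,m_0),&&\text{in the form type,}\\
q_0^{2ur-r^2},&\quad r=\min(u,m_0/2),&&\text{in the dual type.}
\end{align*}
The last bound holds even for $\GL(U_0)$. Hence $sfh\geq
am_0-a(a+1)/2$ in the form type, and $sfh\geq am_0-a^2$ in all types.
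For the last assertion take $a=\min(u,\lfloor m_0/2\rfloor)$ and use
Lemma~\ref{gram}.

(ii) By \eqref{hbeta}, it is enough to show that $h\geq cw$ and $h\geq
am-a^2/s-o(w)$. For classical $T$ this is (i). If $T$ is isolated but
not classical, then
\[\lambda_1\leq\min(7u/2,\,4u-4)+o(w),\]
by Lemma~\ref{facts}(i), the bound $\lambda_1\leq u^2-1$ for $u\leq3$,
and the orders of $\Omega_8^+$ and $\Sp_4$. So $h\geq w/8-o(w)$, and
the second inequality follows from
\[usm-4u+4\geq asm-4a+4\geq asm-a^2.\]
If $T$ is not isolated, then $\lambda_1\leq u_2^2+o(w)$, so $h\geq
um-u_2^2/s-o(w)$. Outside the excluded case $u_2^2/s\leq w/2$, and
both inequalities follow.
\end{proof}

\section{Proof of Theorem~\ref{affine}}\label{sec:count}

We first rule out two configurations that counting alone does not
exclude. Note that $S$ occurs neither in a heavy component nor in a
component of dimension at most $3$.

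\begin{lemma}\label{tame}
Suppose that $W=U_1\otimes\dots\otimes U_\tau$ with $0\leq\tau\leq3$,
and that $S$ occurs in no $T_j$. Then neither of the following holds:
\begin{enumerate}
\item[(i)] all $s_j\leq4$, and at most one $s_j$ exceeds $1$;
\item[(ii)] two of the $s_j$ equal $2$, and any other equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two coordinates of $W^k$ if they lie in the support of a common
strip. A connected component of this graph has at most four vertices
in case (i), and valency at most $2$ in case (ii). So its automorphism
group is solvable. The connected components give a decomposition
$V=X^l$, say with $X=W^r$. Let $E\trianglelefteq P$ be the product of
the strips supported in $X$. Then $E^l\leq G$.

The group $L/ZT_1\cdots T_\tau$ is solvable. Modulo $Z^r$, the group
$P\cap(ZT_1\cdots T_\tau)^r$ normalizes a family of diagonal subgroups
that covers all the simple factors, and so equals their product. Thus
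$P/E$ is solvable, contrary to Lemma~\ref{solvable}.
\end{proof}

\begin{lemma}\label{small}
Let $E\trianglelefteq L$ be a product of one or two heavy components
with $s_j=1$. Suppose that $W=U\otimes_FM$, where $U$ is the
absolutely irreducible $FE$-module and $r:=\dim M\in\{2,3\}$. Then
neither of the following holds:
\begin{enumerate}
\item[(i)] $\dim U$ is bounded;
\item[(ii)] $U$ is a space of matrices as in
Lemma~\textup{\ref{facts}(iii)}, or $U$ is the space of all $a\times
a$ matrices and $E=\SL_a(q)\circ\SL_a(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i) or (ii). Then $|L:E|\leq q^{O(1)}$ and $E^k\leq G$. By
Lemma~\ref{solvable}, $L/E$ is not solvable, so neither is
$\bC_{L_0}(E)\leq\GL(M)$. Normalizers of extraspecial groups in
dimensions $2$ and $3$ are solvable. Hence $L$ has a further component
$T'$, absolutely irreducible on $M$, and $L/ET'$ is solvable. By
Lemma~\ref{tame}, the strip length $s'$ of $T'$ is at least $5$,
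possibly infinite.

Suppose first that $q$ is bounded. Then $\dim U\to\infty$ and (ii)
holds. As $S$ does not occur in $L$, we have $k\geq n$, so $L$ has an
orbit of density $1-o(1)$. An element $x\in W$ assigns a matrix
$x(\phi)\in U$ to each $\phi\in M^*$. The normalizer of $E$ in
$\Gamma\mathrm L(U)$ preserves rank, so the number of projective points
$\langle\phi\rangle$ for which $x(\phi)$ has the largest possible rank
is $L$-invariant. For random $x$, this number counts boundedly many
pairwise independent events, with probabilities bounded away from $0$
and $1$. Its variance is therefore at least $c$, and it cannot be
constant on a set of density $1-o(1)$.

Thus $q\to\infty$. The group $L$ normalizes $C:=1\otimes\SL(M)$. Let
$A$ be the kernel of $LC$ on the projective space of $M$. Then $A/E$
is solvable. Again $k\geq n$, so by (D) we have $O\subseteq\Gamma^k$
for an $LC$-orbit $\Gamma$. Put $Y:=\Gamma/A$. By (M) and
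Lemma~\ref{tower}, applied to $(A/E)^k$ acting on $(\Gamma/E)^k$, the
image of $O$ in $Y^k$ loses $S$. It has density at least $\delta$. If
$C$ acts trivially on $Y$, then $LC$ induces a solvable transitive
group on $Y$, and Lemma~\ref{tower} again contradicts (M). So $C$ acts
nontrivially, which implies $|Y|\geq q^{r-1}$.

Let $J\leq\mathrm{P\Gamma L}(M)$ be the image of $L$, and $J_1$ the
image of $T'$. The centralizer of $J_1$ in $\PGL(M)$ is trivial, so
$|J:J_1|=q^{o(1)}$. The image of $G\cap L^k$ in $J^k$ meets $J_1^k$ in
a perfect group, by Scott's lemma. This group is therefore the image
of the solvable residual of $G\cap L^k$, which is the product of the
strips. Also $|Q|=q^{o(k)}$ by Lemma~\ref{top}. Estimating the order
of the group induced by $G$ on $Y^k$, we get
\[\delta q^{(r-1)k}\leq q^{(r^2-1)k/s'+o(k)}.\]
Hence $s'\leq r+1\leq4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
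If $t=0$, then \eqref{order} gives $w=1$, contrary to
Lemma~\ref{tame}. So $t\geq1$, and we use the notation of
Lemma~\ref{defect}.

\medskip

(1) Let $t=1$, so that $T$ is isolated and $\beta=1$. If $sm\geq4$,
then \eqref{key} with $a=2$ forces $(m,s)=(1,4)$. So either $m=1$ and
$s\leq4$, contrary to Lemma~\ref{tame}, or $s=1$ and $m\in\{2,3\}$. In
the latter case $u\to\infty$ by Lemma~\ref{small}(i), and so $h=o(w)$.
By Lemma~\ref{defect}(i), $T$ is not natural. Also
$\lambda_1\geq(2-o(1))u$ by \eqref{hbeta}. Now Lemma~\ref{facts}(iii)
contradicts Lemma~\ref{small}(ii).

From now on $t\geq2$. Write $v:=u_2$ and $m=vm'$. Whenever
Lemma~\ref{defect}(ii) applies, it gives $\beta\geq cw$ and
\begin{equation}\label{key2}
v^2(m'-1/s)\leq(1+o(1))\beta.
\end{equation}

\medskip

(2) Let $m'\geq3$. The $u_j$ with $3\leq j\leq t$ are at most $v$, and
their product divides $m'$. Hence
\[\sum_{j=3}^t(u_j^2-1)\leq\tfrac89(m'-2)v^2.\]
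Indeed, this is immediate for $m'=3,4$, and for $m'\geq5$ the sum has
at most $\log_2m'\leq\frac89(m'-2)$ terms. Thus
$\beta\leq\frac{17}{18}(m'-1)v^2$, contradicting \eqref{key2}.

\medskip

(3) Let $m'=2$. Then $t\leq3$ and $\beta\leq1+(v^2-1)/s_2+3/s_3$,
where the last term is omitted if $t=2$.

If $s\geq2$, then \eqref{key2} forces $v=2$, and then $t=3$,
$s_2=s_3=1$, and $s\leq4$. This contradicts Lemma~\ref{tame}(i).

If $s=1$ and $s_2\geq2$, then \eqref{key2} forces $v=2$, $t=3$, and
either $s_2=s_3=2$ or $s_3=1$. The first possibility contradicts
Lemma~\ref{tame}(ii). Since $w=O(\beta)$ is bounded, the second
contradicts Lemma~\ref{small}(i) with $E=T_1T_3$.

Let $s=s_2=1$. By Lemma~\ref{tame} no third component has strip length
$1$, so $E:=T_1T_2$ is normal in $L$. By Lemma~\ref{small}(i) we have
$w\to\infty$, and so $v\to\infty$ and $w=O(v^2)$. Now \eqref{key2} and
Lemma~\ref{facts}(ii) give $T_2=\SL(U_2)$. If $T$ is not isolated, it
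is conjugate to $T_2$. If it is isolated, then $h\leq(1+o(1))v^2$
gives $\lambda_1\geq(1-o(1))uv$, so $T$ is natural.
Lemma~\ref{defect}(i) with $a=v$ then shows that $T$ has linear type
and $f=1$, and Lemma~\ref{castle} gives $u=v$. In both cases
$E=\SL_v(q)\circ\SL_v(q)$, contrary to Lemma~\ref{small}(ii).

\medskip

(4) Finally let $m'=1$, so that $t=2$ and $W=U_1\otimes U_2$.
Lemma~\ref{tame} leaves three possibilities. Note that both components
are isolated when $s\neq s_2$.

\smallskip

(a) Suppose that $s=1$ and $s_2\geq5$. If $v\leq3$, then $w$ is
bounded because $T_2$ is heavy, contrary to Lemma~\ref{small}(i). So
$v\geq4$, and $\beta\leq(v^2+4)/5$. If $T$ is natural, then by
Lemma~\ref{castle} it has form type or $f\geq2$, and
Lemma~\ref{defect}(i) gives $h\geq v(v-1)/2$. Otherwise
Lemma~\ref{facts} gives $h\geq u(v-3)-o(w)$, and also $h\geq6-o(w)$
when $u=v=4$. In every case $h\geq\frac54\beta-o(w)$, contradicting
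\eqref{hbeta}.

\smallskip

(b) Suppose that $s\geq5$ and $s_2=1$. If $T_2\neq\SL(U_2)$, then
\eqref{key2} and Lemma~\ref{facts}(ii) give
$\frac45v^2\leq(1+o(1))(2v^2+1)/3$, which is false. If $T_2=\SL(U_2)$,
then Lemma~\ref{castle} applied to $T_2$ gives $u\geq2v$. Now
\eqref{key} with $a=2v$ gives $\frac65v^2\leq(1+o(1))v^2$, which is
also false.

\smallskip

(c) Suppose that $s,s_2\geq2$ and $(s,s_2)\neq(2,2)$. The inequality
\[v^2(1-1/s)\leq(1+o(1))\bigl(1+(v^2-1)/s_2\bigr)\]
leaves only $(v,s,s_2)=(2,2,3)$. Then $w$ is bounded, $q\to\infty$,
and $h\leq2+o(1)$, so $\lambda_1\geq4u-4-o(1)$. By Lemma~\ref{facts},
$T$ is natural, $u\geq3$, and $T\neq\Sp_4(q_0)$. If
$T=\Omega_8^+(q_0)$, then $q_0=q$, and the quadratic form shows that
the $T$-orbits on $W=U_1\oplus U_1$ have size $O(q^{13})$. This gives
$h\geq3-o(1)$. So $T$ is classical. Lemma~\ref{defect}(i) with $a=2$
gives $f=1$, and with $a=3$ it excludes the form type.
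Lemma~\ref{castle} excludes the linear type.

Thus $T$ has dual type with $m_0=4$. On $X=W^2$, the group $\hat
T(Z\times Z)$ lies in the product of $\GL(U_1)$ and the scalars on the
first summand. By the proof of Lemma~\ref{defect}(i), its orbits have
size at most $q^{4u-3}$. By \eqref{order}, the subgroup $\hat
T^{k/2}(G\cap Z^k)$ has index at most $q^{(1+o(1))k}$ in $G$. Hence
\[|O|\leq q^{(2u-1/2+o(1))k}=o(|V|).\]
This last contradiction proves the theorem.
\end{proof}

\section{From orbits to characters}\label{sec:characters}

Let $N\trianglelefteq G$ and let $\theta\in\Irr(N)$ be $G$-invariant.
The formula
\[\mu(\chi|\theta):=\frac{(\chi(1)/\theta(1))^2}{|G:N|}\]
defines a probability measure on the set $\Irr(G|\theta)$ of
irreducible characters lying over $\theta$. The next lemma also
follows from the central limit theorems of S.~Kerov \cite{Ker} and
V.\,N.~Ivanov \cite{Iva}. We include the short moment computation.

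\begin{lemma}\label{atoms}
Let $N\leq\bZ(K)$ with $K/N\cong\Al_n$, and let $\theta\in\Irr(N)$.
Then $\max_\varphi\mu(\varphi|\theta)\to0$ as $n\to\infty$, uniformly
in $K$ and $\theta$.
\end{lemma}

\begin{proof}
For $n\geq8$, the group $K'$ is $\Al_n$ or $2.\Al_n$. Let $\mathcal C$
be its class of elements of order $3$ lying over the $3$-cycles, and
let $g\in\mathcal C$. The real random variable $|\mathcal
C|^{1/2}\varphi(g)/\varphi(1)$ has $j$th moment
\[|\mathcal C|^{-j/2}\sum\theta(g_1\cdots g_j),\]
where the sum is over the tuples in $\mathcal C^j$ with product in
$N$. In such a tuple every moved point is moved at least twice, so at
most $3j/2$ points are moved. As $|\mathcal C|\sim n^3/3$, the tuples
moving fewer points contribute $o(1)$. In the others, a nontrivial
orbit of $\langle g_1,\dots,g_j\rangle$ that carries $i$ of the cycles
has $3i/2$ points. The Riemann--Hurwitz inequality $2i\geq2(3i/2)-2$
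gives $i=2$. So the tuple consists of inverse pairs with disjoint
supports, and its product is $1$. The moments therefore tend to those
of the standard normal distribution, which has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
Choose $k_0$ such that $(1-1/k)^{k-1}<\gamma+\eps$ for all $k\geq
k_0$. Choose $n_0\geq\max(k_0,8)$ such that, for $n\geq n_0$,
Theorem~\ref{affine} applies and the maximum in Lemma~\ref{atoms} is
less than $\gamma/(2k_0)$. Let $S=\Al_n$ with $n\geq n_0$. We use
induction on $|G:N|$, and may assume that $N<G$. By
\cite[Theorem~11.28]{Isa1}, we may also assume that $N$ is central.

Let $K/N$ be a chief factor of $G$, and let $\varphi\in\Irr(K)$ lie
under $\chi$. Let $I$ be the inertia group of $\varphi$, and let
$\psi\in\Irr(I|\varphi)$ be the Clifford correspondent of $\chi$. Then
\[\mu(\chi|\theta)=\bigl(|G:I|\,\mu(\varphi|\theta)\bigr)\cdot
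\mu(\psi|\varphi).\]
The first factor is the measure of the $G$-orbit $O$ of $\varphi$.
Both factors are at most $1$, so both are at least $\gamma+\eps$. By
induction, $S$ does not occur in $I/K$.

If $K/N$ is abelian, then $\Irr(K/N)$ acts transitively on
$\Irr(K|\theta)$ by multiplication, and the measure is uniform. By
Lemma~\ref{tower} and Theorem~\ref{affine}, $S$ does not occur in
$G/K$, and we are done.

Now let $K/N\cong T^k$ with $T$ non-abelian simple. Then $K$ is the
central product of the preimages $K_i$ of the simple factors, and
$\Irr(K|\theta)$ is the product of the probability spaces
$\Irr(K_i|\theta)$. An element of $G$ that centralizes $K_1/N$
centralizes $K_1=K_1'N$. So $G/K$ acts on $\Irr(K|\theta)$ through
$P\wr\Sy_k$, where $P$ is a section of $\Out(T)$. By
Lemma~\ref{colour}, $P$ has an orbit of measure at least $\gamma/k_0$.
Since $|\Out(S)|=2$, this shows that $T\not\cong S$.

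Suppose that $S$ occurs in $G/K$. It does not occur in the kernel of
the action, which is normal in $I/K$. As $P$ is solvable, we get
$k\geq n\geq k_0$, and so $O\subseteq\Delta^k$ for a $P$-orbit
$\Delta$. The measure is constant on $\Delta^k$, so $O$ has density at
least $\gamma+\eps$ in this set. Lemma~\ref{tower}, applied to the
group induced by $P^k$, now contradicts Theorem~\ref{affine}.
\end{proof}

\section{Groups with $b(G)^2>\gamma|G|$}\label{sec:examples}

It remains to show that the constant $\gamma$ cannot be lowered.

\begin{proof}[Proof of Theorem~\ref{universal}]
Choose an odd prime $q\equiv1\pmod{|H|}$ and put $k:=q-1$. Let
$R:=H\times C$, with $C$ cyclic of order $k/|H|$, permute the
coordinates of $\FF_q^k$ regularly. For $f\geq1$, let $\mathrm N$ be
the norm from $\FF_{q^f}$ to $\FF_q$, and put
\[
M:=\bigl\{((a_1,\dots,a_k)\sigma,\,z)\in(\FF_q^\times\wr
R)\times\FF_{q^f}^\times:\ \mathrm N(z)=a_1\cdots a_k\bigr\}.
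\]
This group has order $k^k(q^f-1)$. It acts on
$V:=\FF_q^k\oplus\FF_{q^f}$, by monomial matrices on the first summand
and by multiplication by $z$ on the second.

Suppose that an element of $M$ fixes $((0,1,\dots,1),1)$. Then $z=1$,
and $\sigma=1$ because $\sigma$ fixes the position of the zero. Hence
$a_2=\dots=a_k=1$, and the norm condition gives $a_1=1$. So $M$ has a
regular orbit on $V$.

Let $A$ be the dual group of $V$, and put $G:=A\rtimes M$. A character
of $A$ in a regular orbit induces to an irreducible character of $G$
of degree $|M|$. Therefore
\[\frac{b(G)^2}{|G|}\geq\frac{|M|}{|V|}
=\Bigl(1+\frac1k\Bigr)^{-k}(1-q^{-f}),\]
which exceeds $\gamma$ when $f$ is large. The natural map $G\to R\to
H$ splits and has solvable kernel.
\end{proof}

The same regular orbits show that $\gamma$ is best possible in
Theorem~\ref{affine}.

Groups of Lie type do appear above the threshold. The stabilizer in
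$\GL_n(q)$ of a nontrivial character of $\FF_q^n$ is isomorphic to
$\AGL_{n-1}(q)$. By induction, $G=\AGL_n(q)$ has an irreducible
character $\chi$ of degree $\prod_{i=1}^n(q^i-1)$, and
\[\frac{\chi(1)^2}{|G|}=\prod_{i=1}^n(1-q^{-i}).\]
This exceeds $1/2$ for $q\geq3$, and tends to $1$ uniformly in $n$ as
$q\to\infty$. So neither the rank nor the field of a composition
factor $\PSL_n(q)$ can be bounded in Theorem~\ref{main}.

We do not know exactly which other families of Lie type occur above
the threshold. A related question, on complex algebraic groups having
an open orbit with finite stabilizers, is studied in \cite{BGM}. It
would also be interesting to determine which alternating groups are
composition factors of groups with $d\geq e$. By Theorem~\ref{main},
the list is finite.

\end{document}
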